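\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\ot}{\overline{T}}
\newcommand{\ut}{\underline{T}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof that diffusion models with ReLU networks\\ estimate factorizable densities at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

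\begin{document}
\maketitle

\begin{abstract}
Consider a density on a cube, bounded away from zero, that is a product of $\beta$-smooth factors of at most $d^*$ variables each. Fan, Gu and Li showed that a diffusion model with one fully connected ReLU score network estimates it at the rate $n^{-\beta/(2\beta+d^*)}$ in total variation, up to logarithmic factors. They report a proof of more than 100 pages. We prove this theorem, and the score approximation theorem behind it, in a few pages. The idea is that a single linear space of sparse-grid piecewise polynomials approximates all factorizable functions at the $d^*$-dimensional rate. Averaging over translates destroys the factorization, but it preserves approximation by a linear space. One construction then covers every smoothness, every noise level and the boundary of the support.
\end{abstract}

\section{Introduction}

A diffusion model learns the scores of noisy versions of the data and uses them to turn Gaussian noise into new samples \citep{song2021}. With neural networks as score estimators, it attains the minimax rate for smooth densities up to logarithmic factors \citep{oko2023}. That rate deteriorates quickly with the dimension, so it matters whether the same procedure benefits from low-dimensional structure that it has not been told about. \citet{fan2025} proved that it does when the density factorizes, as in a Markov random field with small cliques. This paper gives a short and elementary proof of their theorem.

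\subsection{Diffusion models and the problem under study}

Let $p_0$ be a density on $Q=[-1,1]^d$, and let $p_t$ be the density at time $t$ of the forward process
\begin{equation*}
 dX_t=-\beta_tX_t\,dt+\sqrt{2\beta_t}\,dB_t,\qquad X_0\sim p_0.
\end{equation*}
Write $s_t=\nabla\log p_t$ for the score. The reversed process $Y_r=X_{\ot-r}$ solves
\begin{equation}\label{eq:backward}
 dY_r=\beta_{\ot-r}\big(Y_r+2s_{\ot-r}(Y_r)\big)\,dr+\sqrt{2\beta_{\ot-r}}\,dB'_r
\end{equation}
for another Brownian motion $B'$ \citep{haussmann1986}. The diffusion model runs \eqref{eq:backward} with an estimated score and a Gaussian initial value. We study targets of the form
\begin{equation}\label{eq:factor}
 p_0(x)=\prod_{J\subseteq[d],\,|J|\le d^*}f_J(x_J),\qquad x\in Q,
\end{equation}
with unknown $\beta$-smooth factors. The obstacle is that $p_t$ does not, in general, factorize for $t>0$. One therefore needs a consequence of \eqref{eq:factor} that survives Gaussian smoothing and still gives the $d^*$-dimensional rate.

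\subsection{Contributions}

We reprove Theorems 3.1 and 3.2 of \citet{fan2025}. The estimator is the same, $\beta>0$ is arbitrary, and the score is approximated at every time in the training interval. Width and depth may be in any proportion once both exceed a power of the logarithm. No sparsity, weight bound or extra smoothness near the boundary is assumed. The approximation argument has three steps.
\begin{itemize}
\item Expand each factor over dyadic scales and multiply out. The term that takes scale $2^{-k_J}$ from $f_J$ has size $O(2^{-\beta\sum k_J})$, and it is a piecewise polynomial on a grid with at most $2^{d^*\sum k_J}$ cells. This gives one linear space that approximates the whole model at the $d^*$-dimensional rate.
\item Given $X_t=x$, the variable $X_0$ lies with high probability in a small window near $x$. Its conditional mean is a ratio of weighted averages of shifted copies of $p_0$ over this window. We approximate each copy in the linear space. Since $p_0$ is bounded below, the error is a relative one, and small denominators do no harm.
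\item On the window, the Gaussian weight is close to a polynomial of polylogarithmic degree. The averages thus reduce to polylogarithmically many moments. By linearity, each moment lies in the same space, and a network reads it from tables.
\end{itemize}
We import two basic network constructions (multiplication and table lookup), the standard entropy bound for networks, and the time-reversal and Girsanov formulas. Each is stated where it is needed. No lemma of \citet{fan2025} is used. Their Wasserstein bound concerns a different estimator and is not treated here.

\subsection{Related works and comparisons}

\citet{kwon2025} obtained the optimal rate under \eqref{eq:factor} with weight-sharing networks. For fully connected networks, the only earlier proof we know is that of \citet{fan2025}, and we compare with the account in their Sections 3 and 4. They expand $p_t$ over subsets of the factors. Each subset has its own time threshold, below which its term is negligible and above which the term is expanded again into low-dimensional and very smooth pieces. Further expansions in Taylor remainders handle $\beta>1$. The argument also needs bounds on derivatives of growing order, a time-uniform approximation theorem for very smooth functions, and a reweighting function at the boundary. None of these is needed below. More recently, \citet{gao2026} used local analyticity of the denoiser to treat unstructured densities at the $d$-dimensional rate, and \citet{kumar2026} treated discrete Markov random fields with weight-sharing networks.

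Our ingredients have well-known sources. The linear space is a sparse grid \citep{smolyak1963,bungartz2004}. It is known that multiplicative structure yields the mixed smoothness to which sparse grids are suited; see \citet{akakpo2016}. Lemma \ref{lem:linear} is an elementary form of this principle. Networks for functions of mixed smoothness were studied by \citet{suzuki2019} and \citet{yang2026}, and Lemma \ref{lem:table} follows the scheme of \citet{lu2021}. Localizing the Gaussian kernel and replacing it by a Taylor polynomial is a device of \citet{oko2023} and \citet{fu2024}. The reduction to local moments is in the spirit of the fast Gauss transform \citep{greengard1991}. What we add is the use of linearity, on a window that slides inside the cube, to carry the sparse-grid approximation from $p_0$ to all the diffused scores. The statistical part follows the usual route of a Bernstein-type oracle inequality \citep{yakovlev2025,stephanovitch2025} and Girsanov's theorem \citep{chen2023,oko2023}.

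\subsection{Organization}

Section \ref{sec:setup} defines the estimator and the model, and Section \ref{sec:main} states the two theorems. They are proved in Sections \ref{sec:approx} and \ref{sec:rate}.

\subsection{Notations}

For a network class of width $W$ and depth $L$, put
\[
 N=WL,\qquad \Lambda=\log N,\qquad \varepsilon=N^{-2\beta/d^*}.
\]
A \emph{constant} depends only on the model parameters $(c_1,c_2,\beta,d,d^*,C)$ and the tuning parameters $(c_3,c_4,c_6)$ introduced below, which are numbered as in \citet{fan2025}. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants. We write $[d]=\{1,\dots,d\}$, $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_\infty$ for the supremum norm, and $|l|$ for the sum of the entries of a multi-index $l$. The clipping map $\tau(v;r)=\max\{-r,\min\{v,r\}\}$ acts on vectors coordinatewise. Finally, $\TV(p,p')=\int|p-p'|$.

\section{Setup and methodology}\label{sec:setup}

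We observe independent samples $X_{0,1},\dots,X_{0,n}$ from $p_0$. Let $m_t=\exp(-\int_0^t\beta_r\,dr)$ and $\sigma_t^2=1-m_t^2$. At a fixed time, $X_t=m_tX_0+\sigma_tZ$ with $Z\sim\mathcal N(0,I_d)$ independent of $X_0$. Differentiating the Gaussian kernel gives Tweedie's formula
\begin{equation}\label{eq:tweedie}
 s_t(x)=-\frac{\E[Z\mid X_t=x]}{\sigma_t}=\frac{m_t\,\mu(x,t)-x}{\sigma_t^2},
 \qquad \mu(x,t):=\E[X_0\mid X_t=x].
\end{equation}

\subsection{The diffusion model estimator}

\noindent\textbf{Networks.} A network of width $W$ and depth $L$ is a composition of affine maps with $L$ hidden layers of $W$ ReLU units. Its weights are unrestricted. A narrower or shallower network can be padded to this size. Let $\mf$ consist of the functions
\[
 (x,t)\mapsto\tau\big(f(x,t);\,c_6\sqrt\Lambda/\sigma_t\big),
\]
where $f:\R^{d+1}\to\R^d$ is a network of width $W$ and depth $L$.

\medskip
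\noindent\textbf{Score matching.} Set $\ut=N^{-c_3}$ and $\ot=c_4\Lambda$, and define
\begin{equation}\label{eq:loss}
 \ell_s(y)=\int_{\ut}^{\ot}\E\norm{s(m_ty+\sigma_tZ,t)+Z/\sigma_t}^2\,dt,
 \qquad
 \widehat{\mathsf L}_n(s)=\frac1{n(\ot-\ut)}\sum_{i=1}^n\ell_s(X_{0,i}).
\end{equation}
The estimator $\hat s$ is a measurable minimizer of $\widehat{\mathsf L}_n$ over $\mf$. Minimization to within $1/n$ is enough.

\medskip
\noindent\textbf{Sampling.} Run \eqref{eq:backward} from $\mathcal N(0,I_d)$ with $\hat s(\cdot,t)$ in place of $s_t$. The output $\widehat X$ is the state at $r=\ot-\ut$, and $p_{\widehat X}$ is its density given the data.

\subsection{Exponential-interaction model}

\begin{definition}\label{def:model}
Write $\beta=q+\gamma$ with an integer $q\ge0$ and $0<\gamma\le1$. A $q$ times continuously differentiable function $f$ on $[-1,1]^k$ is \emph{$(\beta,C)$-smooth} if $|f|\le C$ and
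\[
 |\partial^\alpha f(x)-\partial^\alpha f(y)|\le C\norm{x-y}^\gamma\qquad\text{for all }x,y\text{ and }|\alpha|=q.
\]
For $1\le d^*\le d$, the class $\mh=\mh(d,d^*,\beta,C)$ consists of the functions on $Q$ of the form \eqref{eq:factor} with $(\beta,C)$-smooth factors. They need not be densities.
\end{definition}

\begin{remark}
\citet{fan2025} display only the H\"older inequality and leave the customary bound on $|f|$ implicit. Some such normalization is necessary. Otherwise, writing $h=A\cdot(h/A)$ with $A$ large would put every smooth function of $d^*$ variables in $\mh$, and no uniform rate could hold. By interpolation, all derivatives of a $(\beta,C)$-smooth function up to order $q$ are bounded by a constant. Hence the members of $\mh$ are uniformly $(\beta\wedge1)$-H\"older on $Q$, and the form $\exp(\sum_Jf_J)$ is covered after a change of $C$.
\end{remark}

\section{Main result}\label{sec:main}

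The first two conditions are those of \citet{fan2025}. The third gives explicit admissible tuning parameters. With equality in it, all constants depend on the model parameters alone.

\begin{condition}\label{cond:density}
The density $p_0$ vanishes outside $Q$, and $1/c_1\le p_0\le c_1$ on $Q$.
\end{condition}

\begin{condition}\label{cond:beta}
For all $t>0$ and $k\ge1$, we have $1/c_2\le\beta_t\le c_2$ and $|d^k\beta_t/dt^k|\le c_2$.
\end{condition}

\begin{condition}\label{cond:tuning}
$c_3\ge4(\beta\vee1)/d^*$, $\;c_4\ge2c_2\beta/d^*$ and $c_6\ge\sqrt{8\beta/d^*}$.
\end{condition}

\subsection{Score approximation error}

\begin{theorem}[Approximation error]\label{thm:approx}
Under Conditions \ref{cond:density}--\ref{cond:tuning}, there are constants $c_5,c_7$ with the following property. If $p_0\in\mh$, $WL\ge2$ and $\min\{W,L\}\ge(1+\log(WL))^{c_5}$, then some $\tilde s\in\mf$ satisfies
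\[
 \left[\int_{\R^d}\norm{\tilde s(x,t)-s_t(x)}^2p_t(x)\,dx\right]^{1/2}
 \le c_5\frac{(WL)^{-2\beta/d^*}}{\sigma_t}\big(\log(WL)\big)^{c_7}
 \qquad\text{for all }t\in[\ut,\ot].
\]
\end{theorem}

\subsection{Convergence rate in TV distance}

\begin{theorem}[Error bound in TV distance]\label{thm:main}
Assume Conditions \ref{cond:density}--\ref{cond:tuning}. Let $WL$ be within a factor $2$ of $n^{d^*/(2(2\beta+d^*))}$, with $\min\{W,L\}\ge(1+\log(WL))^{c_5}$. There are constants $c_8,c_9$ such that, whenever $p_0\in\mh$ and $n\ge c_8$,
\[
 \E\,\TV(p_0,p_{\widehat X})\le c_8\,n^{-\frac{\beta}{2\beta+d^*}}(\log n)^{c_9}.
\]
\end{theorem}

Up to the logarithm, this is the classical minimax rate for a $\beta$-smooth density of $d^*$ variables.

\section{Proof of the neural network approximation result}\label{sec:approx}

The hypotheses give $N\ge(1+\log2)^{c_5}$. By enlarging $c_5$, we may therefore assume that $N$ exceeds any given constant. Condition \ref{cond:beta} gives $\sigma_t^2\asymp t\wedge1$. We will use
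\begin{equation}\label{eq:sigma}
 1-m_t\le\sigma_t^2\le\sigma_t,\qquad
 \sigma_t\ge N^{-O(1)}\ \text{ for }t\ge\ut,\qquad
 \int_{\ut}^{\ot}\sigma_t^{-2}\,dt\lesssim\Lambda.
\end{equation}
Note that $e^{-\Lambda^2}$ is smaller than any fixed power of $1/N$.

\subsection{One linear space for the whole model}

The \emph{level-$k$ intervals} are the $2^k$ intervals of equal length that partition $[-1,1]$; a common endpoint belongs to the interval on its right. For $l\in\mathbb N_0^d$, an \emph{$l$-cell} is a box whose $i$th side is a level-$l_i$ interval. There are $2^{|l|}$ of them. Let $\kappa$ be the number of factors in \eqref{eq:factor}. Let $V_l$ be the linear space of functions on $Q$ that are polynomials of degree at most $\kappa q$ on each $l$-cell.

\begin{lemma}\label{lem:linear}
For every $g\in\mh$ and integer $K\ge1$, there are functions $g_l\in V_l$, $|l|\le K$, such that
\[
 \norm{g_l}_\infty\lesssim1,\qquad
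 \Big\lVert g-\sum_{|l|\le K}g_l\Big\rVert_\infty\lesssim K^\kappa\,2^{-K\beta/d^*}.
\]
\end{lemma}

\begin{proof}
On each product of level-$k$ intervals in the variables $x_J$, let $T_{J,k}$ be the Taylor polynomial of $f_J$ of degree $q$ at the center. Then $\norm{f_J-T_{J,k}}_\infty\lesssim2^{-k\beta}$. The differences $\Delta_{J,k}=T_{J,k}-T_{J,k-1}$, with $T_{J,-1}=0$, therefore sum to $f_J$ and satisfy $\norm{\Delta_{J,k}}_\infty\lesssim2^{-k\beta}$. Multiplying out gives the absolutely convergent series
\[
 g=\sum_{\mathbf k\in\mathbb N_0^\kappa}\ \prod_J\Delta_{J,k_J}.
\]
The term indexed by $\mathbf k$ has supremum norm $O(2^{-\beta|\mathbf k|})$. It belongs to $V_l$ for $l_i=\max_{J\ni i}k_J$, and
\[
 |l|\le\sum_J|J|\,k_J\le d^*|\mathbf k|.
\]
Keep the terms with $|\mathbf k|\le K/d^*$ and group them by $l$. Each group is bounded by a constant, because $\sum_{\mathbf k}2^{-\beta|\mathbf k|}<\infty$. The remaining terms contribute at most a constant times $\sum_{r>K/d^*}(r+1)^\kappa2^{-\beta r}\lesssim K^\kappa2^{-K\beta/d^*}$.
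\end{proof}

\subsection{Functions that networks evaluate to high precision}

We use two standard constructions.
\begin{itemize}
\item[(N1)] \emph{Multiplication} \citep[Proposition 3, rescaled]{yarotsky2017}. For $H\ge1$ and $0<\xi<1$, a network of width and depth $O(\log(2H/\xi))$ approximates $(u,v)\mapsto uv$ within $\xi$ on $[-H,H]^2$.
\item[(N2)] \emph{Table lookup} \citep[Proposition 4.4]{lu2021}. Let $W_0,L_0,k$ be positive integers, and let $\theta_i\in[0,1]$ for $0\le i<W_0^2L_0^2$. There is a network $\phi$ of width at most $16k(W_0+1)\log_2(8W_0)$ and depth at most $5(L_0+2)\log_2(4L_0)$ with $|\phi(i)-\theta_i|\le(W_0L_0)^{-2k}$ for all $i$.
\end{itemize}
Fix positive integers $W_0,L_0$ with $\sqrt N\le W_0L_0\le N$. They will be chosen at the end, and no constant depends on them. Put
\[
 K=\lfloor2\log_2(W_0L_0)\rfloor,\qquad \eta=\Lambda^\kappa(W_0L_0)^{-2\beta/d^*}.
\]
The error in Lemma \ref{lem:linear} is then $O(\eta)$, and $\varepsilon\le\eta\le\Lambda^\kappa\sqrt\varepsilon$.

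\begin{definition}\label{def:cheap}
A function $F$ is \emph{cheap} on a set $\Omega$ if, for some constant $a$,
\begin{itemize}
\item[(i)] $|F|\le\exp(\Lambda^a)$ on $\Omega$, and
\item[(ii)] for every $b\ge\Lambda$, a network of width at most $W_0b^a$ and depth at most $L_0b^a$ approximates $F$ within $e^{-b}$ on $\Omega$.
\end{itemize}
Both $F$ and $\Omega$ may depend on $N,W_0,L_0,p_0$ and on further indices, but $a$ may not. A vector-valued function is cheap if its coordinates are.
\end{definition}

\begin{lemma}\label{lem:calculus}
\begin{itemize}
\item[(a)] A polynomial in cheap functions is cheap, provided that its degree and number of terms are at most $\Lambda^{O(1)}$ and its coefficients are bounded by $\exp(\Lambda^{O(1)})$.
\item[(b)] If $F$ is cheap and $F\ge\exp(-\Lambda^{O(1)})$, then $1/F$ is cheap.
\item[(c)] The functions $m_t$ and $\sigma_t^{-2}$ are cheap on $[\ut,\ot]$.
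\end{itemize}
\end{lemma}

\begin{proof}
Property (i) is clear in each case. For (ii), fix $b\ge\Lambda$. Consider a computation that starts from cheap functions and real numbers, performs $S$ binary additions and multiplications, and meets only values bounded by some $H\ge1$. Suppose that $S$ and $\log H$ are at most $b^{O(1)}$, and put $\xi=e^{-b-1}(4H)^{-S}$. Replace each cheap input by a network of accuracy $\xi$, and each multiplication by (N1) with accuracy $\xi$ on $[-2H,2H]^2$. If the errors so far are at most $\zeta\in[\xi,1]$, the next is at most $2H\zeta+\zeta^2+\xi\le4H\zeta$. The final error is thus at most $e^{-b-1}$. Place the input networks side by side and carry values forward by $v=v_+-(-v)_+$. Since $\log(1/\xi)\le b^{O(1)}$, the result has width $W_0b^{O(1)}$ and depth $L_0b^{O(1)}$. It therefore suffices to find such a computation whose output is within $e^{-b-1}$ of the target.

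For (a), evaluate the polynomial term by term.

For (b), take $A=\exp(\Lambda^{O(1)})$ with $1/A\le F\le A$, and let $r=1-F/A$. Then
\[
 0\le\frac1F-\frac1A\prod_{j=0}^{k-1}\big(1+r^{2^j}\big)=\frac{r^{2^k}}F\le A\exp(-2^k/A^2).
\]
Use repeated squaring, with $k=O(\log A+\log b)$.

For (c), consider $t\mapsto\int_0^t\beta_r\,dr$ on $[\ut,\ot]$ and $v\mapsto e^{-v}$ on $[0,c_2\ot]$. Both intervals have length $O(\Lambda)$, and all derivatives of positive order are bounded by one constant. Taylor polynomials of degree $O(b)$ therefore have error at most $e^{-b-1}$. This shows first that $\int_0^t\beta_r\,dr$ is cheap, and then that $m_t$ is. For $\sigma_t^{-2}=1/(1-m_t^2)$, use (a), (b) and \eqref{eq:sigma}.
\end{proof}

Let $\delta=e^{-\Lambda^2}$. Let $Q^\circ$ be the set of $z\in Q$ whose coordinates are all at distance at least $\delta$ from the interior nodes $-1+j2^{1-K}$, $0<j<2^K$. Since $2^K\le N^2$, coordinates equal to $\pm1$ are allowed.

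\begin{lemma}\label{lem:table}
If $|l|\le K$, $v\in V_l$ and $\norm v_\infty\lesssim1$, then $v$ is cheap on $Q^\circ$.
\end{lemma}

\begin{proof}
Fix $z\in Q^\circ$ and $i\in[d]$. Let $r_k\in[-1,1]$ be the position of $z_i$ in its level-$k$ interval, after that interval is rescaled to $[-1,1]$. For $k<K$, the midpoint of the interval is an interior node, so $|r_k|\ge\delta$. Hence
\[
 r_0=z_i,\qquad \operatorname{sign}(r_k)=\tau(r_k/\delta;1),\qquad r_{k+1}=2r_k-\operatorname{sign}(r_k).
\]
The signs give the binary digits of the index of the interval. So a network of width $O(1)$ and depth $O(K)$ computes exactly the index $\iota(z)\in\{0,\dots,2^{|l|}-1\}$ of the $l$-cell of $z$, and the rescaled position $r(z)\in Q$ of $z$ in that cell. Write
\[
 v(z)=\sum_{|\alpha|\le\kappa q}\theta_\alpha(\iota(z))\,r(z)^\alpha.
\]
Norms on polynomials of bounded degree are equivalent, so $|\theta_\alpha|\lesssim1$. Each $\theta_\alpha$ is a table with at most $2^K\le W_0^2L_0^2$ entries. After an affine rescaling, (N2) with $k=O(b)$ shows that $\theta_\alpha(\iota(z))$ is cheap. Now apply Lemma \ref{lem:calculus}(a).
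\end{proof}

\subsection{The conditional mean at one noise scale}

\begin{lemma}\label{lem:window}
Let $I=[t',t'']\subseteq[\ut,\ot]$ with $t''\le4t'$. There are a set $\Omega_I\subseteq[-2\Lambda,2\Lambda]^d\times I$ and a function $\mu_I$, cheap on $\Omega_I$, such that
\[
 \Pb\{(X_t,t)\notin\Omega_I\}\lesssim e^{-\Lambda^2/4}\quad\text{for }t\in I,
 \qquad
 \norm{\mu_I-\mu}\lesssim\Lambda\sigma_t\eta\quad\text{on }\Omega_I.
\]
\end{lemma}

\begin{proof}
Define
\[
 \rho=\min\{1,3\Lambda\sigma_{t''}\},\qquad \bar x=\tau(x;1-\rho),\qquad z=\frac{\bar x}{1-\rho}\in Q,
\]
with $z=(1,\dots,1)$ if $\rho=1$. Networks of constant size compute $\bar x$ and $z$ exactly from $x$. The \emph{window} $\bar x+\rho Q$ is contained in $Q$, and $\rho\lesssim\Lambda\sigma_t$ for $t\in I$. Let
\[
 \Omega_I=\{(x,t):\ t\in I,\ \operatorname{dist}(x,m_tQ)\le\Lambda\sigma_t,\ z\in Q^\circ\}.
\]
For $x=X_t$, the distance condition fails with probability at most $\Pb(\norm Z>\Lambda)\lesssim e^{-\Lambda^2/4}$. If $z\notin Q^\circ$, then some $x_i$ lies in a fixed set of length at most $2^{K+1}\delta$. Each coordinate of $X_t$ has density at most $1/\sigma_t$, so this has probability at most $N^{O(1)}\delta$. The first bound follows. From now on let $(x,t)\in\Omega_I$.

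\medskip
\noindent\emph{Step 1: restriction to the window.} Put $G(y)=\exp(-\norm{x-m_ty}^2/(2\sigma_t^2))$. Then $\mu(x,t)$ is the mean of the density proportional to $Gp_0$. Choose $y_0\in Q$ with $\norm{x-m_ty_0}\le\Lambda\sigma_t$. The points of $Q$ within distance $\sigma_t$ of $y_0$ have volume $\gtrsim\sigma_t^d$, and $G\ge e^{-(\Lambda+1)^2/2}$ there. By Condition \ref{cond:density} and \eqref{eq:sigma},
\[
 \int_QGp_0\ge2e^{-\Lambda^2}.
\]
If $y\in Q$ is outside the window, then $\rho<1$ and $|y_i-\bar x_i|>\rho$ for some $i$. Say $y_i>\bar x_i+\rho$; the other case is symmetric. Then $\bar x_i<1-\rho$, so $x_i\le\bar x_i$, and
\[
 m_ty_i-x_i\ge\rho-(1-m_t)\ge2\Lambda\sigma_t.
\]
Thus $G\le e^{-2\Lambda^2}$ on $Q$ outside the window. Parametrize the window by $u\in Q$, and set
\[
 h(u)=G(\bar x+\rho u)\,p_0(\bar x+\rho u),\qquad \bar u=\frac{\int_Qu\,h(u)\,du}{\int_Qh(u)\,du}.
\]
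The two bounds above and $\rho\le1$ give
\begin{equation}\label{eq:local}
 \int_Qh\ge e^{-\Lambda^2},\qquad \norm{\mu(x,t)-(\bar x+\rho\bar u)}\lesssim e^{-\Lambda^2}.
\end{equation}

\medskip
\noindent\emph{Step 2: approximation of $h$.} For each fixed $u\in Q$, the function
\[
 g_u:\ w\in Q\ \mapsto\ p_0\big((1-\rho)w+\rho u\big)
\]
belongs to $\mh$, and $g_u(z)=p_0(\bar x+\rho u)$. Lemma \ref{lem:linear} gives $g_{u,l}\in V_l$ such that $\tilde g_u=\sum_{|l|\le K}g_{u,l}$ is uniformly within $O(\eta)$ of $g_u$. These functions do not depend on $(x,t)$. They are continuous in $u$, since they are built from Taylor coefficients at fixed points.

Next, $G(\bar x+\rho u)=e^{-\Theta}$ with $\Theta=\norm{x-m_t(\bar x+\rho u)}^2/(2\sigma_t^2)$. Since $|x_i|\le1+\Lambda\sigma_t$, we have $|x_i-\bar x_i|\le\rho+\Lambda\sigma_t$. Together with $\rho\lesssim\Lambda\sigma_t$ and $1-m_t\le\sigma_t$, this gives $0\le\Theta\lesssim\Lambda^2$. Hence, for an integer $R=O(\Lambda^2)$ independent of $(x,t,u)$,
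\[
 P=\sum_{j=0}^R\frac{(-\Theta)^j}{j!}\qquad\text{satisfies}\qquad
 |P-e^{-\Theta}|\le\frac{\Theta^{R+1}}{(R+1)!}\le e^{-2\Lambda^2}.
\]
Define
\[
 \tilde h(u)=P\,\tilde g_u(z),\qquad
 \mu_I(x,t)=\bar x+\rho\,\frac{\int_Qu\,\tilde h(u)\,du}{\int_Q\tilde h(u)\,du}.
\]
As $p_0\ge1/c_1$ on the window, $|\tilde h-h|\lesssim\eta e^{-\Theta}+e^{-2\Lambda^2}\lesssim\eta h+e^{-2\Lambda^2}$. By \eqref{eq:local}, and because $\eta$ is small,
\begin{equation}\label{eq:relative}
 \int_Q|\tilde h-h|\lesssim\eta\int_Qh,\qquad
 \int_Q\tilde h\ge\frac12\int_Qh\ge\frac12e^{-\Lambda^2}.
\end{equation}
Since $\int_Q(u-\bar u)h\,du=0$, it follows that
\[
 \norm{\mu_I-(\bar x+\rho\bar u)}
 =\rho\,\frac{\big\lVert\int_Q(u-\bar u)(\tilde h-h)\,du\big\rVert}{\int_Q\tilde h\,du}\lesssim\rho\eta.
\]
With \eqref{eq:local}, this gives $\norm{\mu_I-\mu}\lesssim\rho\eta+e^{-\Lambda^2}\lesssim\Lambda\sigma_t\eta$.

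\medskip
\noindent\emph{Step 3: $\mu_I$ is cheap.} Regard $\Theta$ as a polynomial in the $3d+2$ variables $(u,x,\bar x,m_t,\sigma_t^{-2})$. It has degree $5$, and the absolute values of its coefficients sum to at most $9d/2$. So $P$ has degree at most $5R$ and coefficients bounded by $e^{9d/2}$. Collecting powers of $u$ gives $P=\sum_{|\alpha|\le2R}a_\alpha(x,t)u^\alpha$, where each $a_\alpha$ is cheap by Lemma \ref{lem:calculus}. Therefore
\begin{equation}\label{eq:moments}
 \int_Q\tilde h(u)\,du=\sum_{|\alpha|\le2R}\ \sum_{|l|\le K}a_\alpha(x,t)\,v_{\alpha,l}(z),
 \qquad v_{\alpha,l}:=\int_Qu^\alpha g_{u,l}\,du.
\end{equation}
This is where linearity is used: $V_l$ is a finite-dimensional linear space that does not depend on $u$, so $v_{\alpha,l}\in V_l$. Also $\norm{v_{\alpha,l}}_\infty\lesssim1$, because $|u^\alpha|\le1$. By Lemma \ref{lem:table}, $v_{\alpha,l}(z)$ is cheap on $\Omega_I$. The sum \eqref{eq:moments} has $\Lambda^{O(1)}$ terms, so it is cheap too. The same argument, with $u_iu^\alpha$ in place of $u^\alpha$, applies to $\int_Qu_i\tilde h\,du$. Lemma \ref{lem:calculus} and the lower bound in \eqref{eq:relative} now show that $\mu_I$ is cheap.
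\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

\noindent\emph{Joining the scales.} Let $t_j=2^j\ut$ for $j=0,1,\dots$, stopping at the first $t_j\ge\ot$. There are $O(\Lambda)$ of these nodes. Let $\chi_j$ be the piecewise linear hat function with support $[t_j/2,2t_j]$ and peak $\chi_j(t_j)=1$. Each $\chi_j$ is a network of constant size, and $\sum_j\chi_j=1$ on $[\ut,\ot]$. Apply Lemma \ref{lem:window} to $I_j=[t_j/2,2t_j]\cap[\ut,\ot]$.

Let $\Omega$ be the set of $(x,t)\in\R^d\times[\ut,\ot]$ that lie in $\Omega_{I_j}$ for every $j$ with $t\in I_j$. There are at most three such $j$, so
\begin{equation}\label{eq:bad}
 \Pb\{(X_t,t)\notin\Omega\}\lesssim e^{-\Lambda^2/4}\qquad\text{for all }t\in[\ut,\ot].
\end{equation}
The coordinates of $\mu_{I_j}$ are bounded by $2$ on $\Omega_{I_j}$, since $\mu\in Q$. Extend $\chi_j\mu_{I_j}$ by zero for $t\notin I_j$. If a network $\phi$ approximates $\mu_{I_j}$ on $\Omega_{I_j}$, then $\chi_j\,\tau(\phi;2)$ approximates $\chi_j\mu_{I_j}$ at least as well on all of $\Omega$. By (N1), $\chi_j\mu_{I_j}$ is therefore cheap on $\Omega$. By Lemma \ref{lem:calculus}, so is
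\[
 \bar s(x,t)=\sigma_t^{-2}\Big(m_t\sum_j\chi_j(t)\mu_{I_j}(x,t)-x\Big).
\]
By \eqref{eq:tweedie} and Lemma \ref{lem:window}, $\norm{\bar s-s_t}\lesssim\Lambda\eta/\sigma_t$ on $\Omega$.

\medskip
\noindent\emph{The size of the network.} Take $b=\Lambda^2$ in Definition \ref{def:cheap}. We get a network $f$ of width at most $W_0\Lambda^{2a}$ and depth at most $L_0\Lambda^{2a}$ with
\begin{equation}\label{eq:good}
 \norm{f(x,t)-s_t(x)}\lesssim\Lambda\eta/\sigma_t\qquad\text{on }\Omega.
\end{equation}
The constant $a$ does not depend on $W_0$ or $L_0$, so we may now choose $W_0=\lfloor W\Lambda^{-2a}\rfloor$ and $L_0=\lfloor L\Lambda^{-2a}\rfloor$. If $c_5\ge2a$, both are positive, and $W_0L_0\ge N\Lambda^{-4a}/4\ge\sqrt N$ as required. Then $f$ fits in width $W$ and depth $L$, and $\eta\le\Lambda^{O(1)}\varepsilon$.

\medskip
\noindent\emph{Clipping.} Let $r=c_6\sqrt\Lambda$, $\tilde s=\tau(f;r/\sigma_t)\in\mf$ and $s_t^\circ=\tau(s_t;r/\sigma_t)$. Clipping is $1$-Lipschitz, so $\norm{\tilde s-s_t^\circ}$ obeys the bound \eqref{eq:good} on $\Omega$. Off $\Omega$ it is at most $2\sqrt d\,r/\sigma_t$. By \eqref{eq:tweedie} and Jensen's inequality for the convex function $v\mapsto(|v|-r)_+^2$,
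\[
 \sigma_t^2\,\E\norm{s_t^\circ(X_t)-s_t(X_t)}^2\le d\,\E(|Z_1|-r)_+^2\le d\,e^{-r^2/2}\le d\,\varepsilon^2.
\]
The last step uses Condition \ref{cond:tuning}. Together with \eqref{eq:bad}, this gives, for every $t\in[\ut,\ot]$,
\[
 \sigma_t^2\,\E\norm{\tilde s(X_t,t)-s_t(X_t)}^2
 \lesssim\Lambda^2\eta^2+\Lambda e^{-\Lambda^2/4}+\varepsilon^2\le\Lambda^{O(1)}\varepsilon^2.
\]
This proves Theorem \ref{thm:approx}. \qed

\section{Proof of the convergence rate in TV distance}\label{sec:rate}

We continue to assume that $N$ is large, which holds if $n\ge c_8$. For $s\in\mf$, define
\[
 \me(s)=\int_{\ut}^{\ot}\!\int_{\R^d}\norm{s(x,t)-s_t(x)}^2p_t(x)\,dx\,dt.
\]

\subsection{Score estimation error}

Real-valued ReLU networks with $U$ parameters and depth $L$ have pseudo-dimension $O(UL\log U)$ \citep{bartlett2019}. A class of $[0,1]$-valued functions of pseudo-dimension $D$ can be covered by $e(D+1)(2e/\xi)^D$ balls of radius $\xi\in(0,1)$ in $L^1(\nu)$, for any probability measure $\nu$ \citep{haussler1995}. Neither bound involves the size of the weights.

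\begin{lemma}\label{lem:oracle}
For every fixed $\tilde s\in\mf$,
\[
 \E\,\me(\hat s)\le3\me(\tilde s)+O\big(N^2\Lambda^3\log(nN)/n\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tweedie} and the orthogonality of conditional expectation, $\E\ell_s(X_0)-\me(s)$ does not depend on $s$ \citep{vincent2011}. Clipping and \eqref{eq:sigma} give $0\le\ell_s\le M$ for all $s\in\mf$, with $M\asymp\Lambda^2$. Put
\[
 \norm f_y^2=\int_{\ut}^{\ot}\E\norm{f(m_ty+\sigma_tZ,t)}^2\,dt.
\]
The triangle inequality gives $|\ell_s(y)^{1/2}-\ell_{s'}(y)^{1/2}|\le\norm{s-s'}_y$, so
\begin{equation}\label{eq:lipschitz}
 |\ell_s(y)-\ell_{s'}(y)|^2\le4M\norm{s-s'}_y^2\qquad\text{for }s,s'\in\mf.
\end{equation}

\noindent\emph{A finite net.} Let $\nu=\mathcal N(0,2I_d)\otimes\mathsf{Unif}(\ut,\ot)$. For $y\in Q$, the density of $m_ty+\sigma_tZ$ at $x$ is at most a constant times $\sigma_t^{-d}e^{-\norm x^2/4}$. The members of $\mf$ are bounded by $N^{O(1)}$ for $t\ge\ut$. Hence
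\begin{equation}\label{eq:dominate}
 \sup_{y\in Q}\norm{s-s'}_y^2\le N^{O(1)}\int\norm{s-s'}\,d\nu.
\end{equation}
At each input $(x,t)$, clipping is a fixed nondecreasing map of the output, so it does not increase pseudo-dimension. Since $U\lesssim W^2L$, each coordinate of $\mf$ has pseudo-dimension $O(N^2\Lambda)$. Cover each coordinate class in $L^1(\nu)$ at radius $(nN)^{-A}$, with $A$ a large constant. Pick one member of $\mf$ from each product of balls that meets $\mf$. By \eqref{eq:lipschitz} and \eqref{eq:dominate}, we obtain a deterministic set $\mf_0\subseteq\mf$ with
\[
 \log|\mf_0|\lesssim N^2\Lambda\log(nN),\qquad
 \sup_{s\in\mf}\ \min_{s'\in\mf_0}\ \sup_{y\in Q}|\ell_s(y)-\ell_{s'}(y)|\le1/n.
\]

\noindent\emph{An exponential moment.} Let $h_s=\ell_s-\ell_{\tilde s}$. Then $|h_s|\le M$ and $\E h_s(X_0)=\me(s)-\me(\tilde s)$. By \eqref{eq:lipschitz},
\[
 \E h_s(X_0)^2\le8M\big(\me(s)+\me(\tilde s)\big).
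\]
Take $\lambda=1/(16M)$. The inequality $e^{-v}\le1-v+v^2$ for $|v|\le1$ gives
\[
 \E e^{-\lambda h_s(X_0)}\le\exp\Big(-\lambda\big[\tfrac12\me(s)-\tfrac32\me(\tilde s)\big]\Big).
\]
Thus $\Gamma_s=\frac12\me(s)-\frac32\me(\tilde s)-\frac1n\sum_ih_s(X_{0,i})$ satisfies $\E e^{n\lambda\Gamma_s}\le1$. Jensen's inequality gives $\E\max_{s\in\mf_0}\Gamma_s\le\log|\mf_0|/(n\lambda)$. Moving from $\hat s$ to its neighbor in $\mf_0$ changes $\Gamma$ by at most $2/n$, so
\[
 \E\Gamma_{\hat s}\le\big(16M\log|\mf_0|+2\big)/n.
\]
Finally, $\frac1n\sum_ih_{\hat s}(X_{0,i})\le\ot/n$ by the definition of $\hat s$. Rearranging proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The choice of $N$ gives $\varepsilon\asymp n^{-\beta/(2\beta+d^*)}$, $N^2/n\asymp\varepsilon^2$ and $\Lambda\asymp\log n$. Apply Lemma \ref{lem:oracle} with the $\tilde s$ of Theorem \ref{thm:approx}. By \eqref{eq:sigma},
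\begin{equation}\label{eq:risk}
 \E\,\me(\hat s)\le\Lambda^{O(1)}\varepsilon^2.
\end{equation}

We use the following form of Girsanov's theorem \citep[Section 7.6]{liptser2001}. Consider two diffusions on a finite time interval with the same noise term $\omega_r\,dB_r$, where $\omega_r>0$ is deterministic and continuous. Suppose that their drifts $b,b'$ are continuous, and Lipschitz in space uniformly in time. Then the relative entropy of their path laws equals that of their initial laws plus $\frac12\int\omega_r^{-2}\,\E\norm{b-b'}^2\,dr$, with the expectation taken along the first process.

Given the data, this applies to \eqref{eq:backward} and the sampler on $[0,\ot-\ut]$. Indeed, $\hat s$ is a clipped network, and $\nabla_x\mu=m_t\sigma_t^{-2}\operatorname{Cov}(X_0\mid X_t=x)$ is bounded for $t\ge\ut$. Passing to the terminal values can only decrease relative entropy, so
\begin{equation}\label{eq:girsanov}
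 \KL(p_{\ut}\,\|\,p_{\widehat X})\le\KL\big(p_{\ot}\,\|\,\mathcal N(0,I_d)\big)+c_2\,\me(\hat s).
\end{equation}
By convexity, the first term on the right is at most
\begin{equation}\label{eq:init}
 \sup_{y\in Q}\KL\big(\mathcal N(m_{\ot}\,y,\sigma_{\ot}^2I_d)\,\|\,\mathcal N(0,I_d)\big)
 =-\frac d2\log(1-m_{\ot}^2)\lesssim N^{-2c_4/c_2}\le\varepsilon^2.
\end{equation}

It remains to compare $p_{\ut}$ with $p_0$. Let $m\in[1/2,1]$, $v\in\R^d$ and $\zeta=1-m+\norm v$. The density $m^{-d}p_0((\cdot-v)/m)$ of $mX_0+v$ is within $O(\zeta^{\beta\wedge1})$ of $p_0$ in $L^1$. This is trivial if $\zeta\ge1$. If $\zeta<1$, the two densities differ by $O(\zeta^{\beta\wedge1})$ on the intersection of their supports, by H\"older continuity, and they are bounded on the symmetric difference, which has volume $O(\zeta)$. Take $m=m_{\ut}$ and average over $v=\sigma_{\ut}Z$. This gives
\begin{equation}\label{eq:stop}
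 \TV(p_0,p_{\ut})\lesssim\sigma_{\ut}^{\beta\wedge1}\lesssim N^{-c_3(\beta\wedge1)/2}\le\varepsilon.
\end{equation}
Combining \eqref{eq:risk}--\eqref{eq:stop} with the inequalities of Pinsker and Jensen, we conclude that
\[
 \E\,\TV(p_0,p_{\widehat X})\le\TV(p_0,p_{\ut})+\sqrt{2\,\E\,\KL(p_{\ut}\,\|\,p_{\widehat X})}
 \lesssim n^{-\frac\beta{2\beta+d^*}}(\log n)^{O(1)}.
\]
This proves Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}\small

\bibitem[Akakpo(2016)]{akakpo2016}
Akakpo, N. (2016). Multivariate intensity estimation via hyperbolic wavelet selection. arXiv:1611.07237.

\bibitem[Bartlett et~al.(2019)]{bartlett2019}
Bartlett, P.~L., Harvey, N., Liaw, C., and Mehrabian, A. (2019). Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{Journal of Machine Learning Research}, 20(63):1--17.

\bibitem[Bungartz and Griebel(2004)]{bungartz2004}
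Bungartz, H.-J. and Griebel, M. (2004). Sparse grids. \emph{Acta Numerica}, 13:147--269.

\bibitem[Chen et~al.(2023)]{chen2023}
Chen, S., Chewi, S., Li, J., Li, Y., Salim, A., and Zhang, A.~R. (2023). Sampling is as easy as learning the score: theory for diffusion models with minimal data assumptions. In \emph{International Conference on Learning Representations}.

\bibitem[Fan et~al.(2025)]{fan2025}
Fan, J., Gu, Y., and Li, X. (2025). Optimal estimation of a factorizable density using diffusion models with ReLU neural networks. arXiv:2510.03994.

\bibitem[Fu et~al.(2024)]{fu2024}
Fu, H., Yang, Z., Wang, M., and Chen, M. (2024). Unveil conditional diffusion models with classifier-free guidance: a sharp statistical theory. arXiv:2403.11968.

\bibitem[Gao and Jiao(2026)]{gao2026}
Gao, Y. and Jiao, Y. (2026). Local analyticity and optimal statistical rates for diffusion models. arXiv:2612.10145.

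\bibitem[Greengard and Strain(1991)]{greengard1991}
Greengard, L. and Strain, J. (1991). The fast Gauss transform. \emph{SIAM Journal on Scientific and Statistical Computing}, 12(1):79--94.

\bibitem[Haussler(1995)]{haussler1995}
Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{Journal of Combinatorial Theory, Series A}, 69(2):217--232.

\bibitem[Haussmann and Pardoux(1986)]{haussmann1986}
Haussmann, U.~G. and Pardoux, E. (1986). Time reversal of diffusions. \emph{Annals of Probability}, 14(4):1188--1205.

\bibitem[Kumar and Deb(2026)]{kumar2026}
Kumar, S. and Deb, N. (2026). Sample complexity bounds for categorical Markov random fields via discrete diffusions. arXiv:2610.02128.

\bibitem[Kwon et~al.(2025)]{kwon2025}
Kwon, H.~K., Kim, D., Ohn, I., and Chae, M. (2025). Nonparametric estimation of a factorizable density using diffusion models. arXiv:2501.01783.

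\bibitem[Liptser and Shiryaev(2001)]{liptser2001}
Liptser, R.~S. and Shiryaev, A.~N. (2001). \emph{Statistics of Random Processes I: General Theory}. Springer, second edition.

\bibitem[Lu et~al.(2021)]{lu2021}
Lu, J., Shen, Z., Yang, H., and Zhang, S. (2021). Deep network approximation for smooth functions. \emph{SIAM Journal on Mathematical Analysis}, 53(5):5465--5506.

\bibitem[Oko et~al.(2023)]{oko2023}
Oko, K., Akiyama, S., and Suzuki, T. (2023). Diffusion models are minimax optimal distribution estimators. In \emph{International Conference on Machine Learning}, pages 26517--26582.

\bibitem[Smolyak(1963)]{smolyak1963}
Smolyak, S.~A. (1963). Quadrature and interpolation formulas for tensor products of certain classes of functions. \emph{Soviet Mathematics Doklady}, 4:240--243.

\bibitem[Song et~al.(2021)]{song2021}
Song, Y., Sohl-Dickstein, J., Kingma, D.~P., Kumar, A., Ermon, S., and Poole, B. (2021). Score-based generative modeling through stochastic differential equations. In \emph{International Conference on Learning Representations}.

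\bibitem[St\'ephanovitch et~al.(2025)]{stephanovitch2025}
St\'ephanovitch, A., Aamari, E., and Levrard, C. (2025). Generalization bounds for score-based generative models: a synthetic proof. arXiv:2507.04794.

\bibitem[Suzuki(2019)]{suzuki2019}
Suzuki, T. (2019). Adaptivity of deep ReLU network for learning in Besov and mixed smooth Besov spaces: optimal rate and curse of dimensionality. In \emph{International Conference on Learning Representations}.

\bibitem[Vincent(2011)]{vincent2011}
Vincent, P. (2011). A connection between score matching and denoising autoencoders. \emph{Neural Computation}, 23(7):1661--1674.

\bibitem[Yakovlev and Puchkin(2025)]{yakovlev2025}
Yakovlev, K. and Puchkin, N. (2025). Generalization error bound for denoising score matching under relaxed manifold assumption. arXiv:2502.13662.

\bibitem[Yang and Fan(2026)]{yang2026}
Yang, Y. and Fan, Jun (2026). Approximation and learning of anisotropic and mixed smooth functions by deep ReLU neural networks. arXiv:2605.31152.

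\bibitem[Yarotsky(2017)]{yarotsky2017}
Yarotsky, D. (2017). Error bounds for approximations with deep ReLU networks. \emph{Neural Networks}, 94:103--114.

\end{thebibliography}

\end{document}
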